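\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}
\setlist[enumerate]{label=(\alph*)}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\ZZ{\mathcal{Z}}
\def\PP{\mathcal{P}}
\def\Stab{\mathrm{Stab}}
\def\NS{\mathrm{NS}}
\def\sys{\mathrm{sys}}
\def\vol{\mathrm{vol}}
\def\Coh{\mathrm{Coh}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\title{Optimal systolic inequalities for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Bridgeland stability conditions on a projective K3 surface $X$ satisfy
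\[
\sys(\sigma)^2\leq\sqrt{|\disc\NS(X)|/12}\cdot\vol(\sigma),
\]
where both the exponent and the constant are sharp. The previous bound, due to Fan, is linear in the discriminant. We then study the optimal constant of an individual surface. Under a mild condition on the discriminant group, it is attained by a stability condition with central charge in the hexagonal lattice, as in Loewner's theorem for two-tori. This fails for an infinite family of K3 surfaces, but it holds for every K3 surface up to an absolute factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Loewner's theorem on Riemannian two-tori has two parts: the inequality $\sys^2\leq\frac{2}{\sqrt3}\,\mathrm{area}$, and the fact that equality is attained by the hexagonal torus $\C/\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$. Fan \cite{Fan} found an analogue of the inequality for stability conditions on K3 surfaces. This article is about its optimal form and its extremal cases.

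Let $X$ be a complex projective K3 surface of Picard rank $\rho$, and put $\Delta=|\disc\NS(X)|$. Let $N$ be the numerical Grothendieck group of $\D^b\Coh(X)$, and let $\Stab^\dagger(X)$ be Bridgeland's distinguished component of the space of stability conditions.

\begin{Def}[\cite{Fan,FKY}]
The \emph{systole} and the \emph{volume} of a stability condition $\sigma$ with central charge $\ZZ$ are
\[
\sys(\sigma)\coloneqq\min_{E\ \sigma\text{-semistable}}|\ZZ(E)|,\qquad
\vol(\sigma)\coloneqq\Big|\sum_{i,j}\chi^{i,j}\ZZ(E_i)\overline{\ZZ(E_j)}\Big|.
\]
Here $\{E_i\}$ is a basis of $N$ and $(\chi^{i,j})=(\chi(E_i,E_j))^{-1}$.
\end{Def}

We write
\[
C(X)\coloneqq\sup_{\sigma\in\Stab^\dagger(X)}\frac{\sys(\sigma)^2}{\vol(\sigma)}
\]
for the optimal systolic constant. Fan proved in \cite[Theorems 4.1 and 4.2]{Fan} that
\[
C(X)\leq\frac{((\rho+2)!)^2}{2^\rho}\,\Delta+4,
\]
and that $C(X)\leq2\Delta+4$ when $\rho=1$.

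\begin{Question}\label{Q}
How large can $C(X)$ be in terms of $\Delta$ and $\rho$? What is its value for a given $X$, and which stability conditions attain it?
\end{Question}

Our first goal is the sharp bound in terms of the discriminant.

\begin{Thm}[see Section \ref{sec:sharp}]\label{thm:sharp}
For every complex projective K3 surface $X$ and every $\sigma\in\Stab^\dagger(X)$,
\[
\sys(\sigma)^2\leq\sqrt{\Delta/12}\cdot\vol(\sigma).
\]
There is a sequence of K3 surfaces of Picard rank one with $\Delta\to\infty$ and $C(X)/\sqrt{\Delta/12}\to1$.
\end{Thm}

Our second and main goal is the value of $C(X)$ itself. Loewner's extremal torus suggests the following notion.

\begin{Def}
A stability condition is \emph{hexagonal} if $\ZZ(N)\subset\Z[\zeta]$. We denote by $h(X)$ the least volume of a hexagonal stability condition in $\Stab^\dagger(X)$.
\end{Def}

Concretely, $h(X)$ is the minimum of $u_1^2-(u_1,u_2)+u_2^2$ over all pairs $u_1,u_2$ in the dual Mukai lattice $N^\vee$ which span a positive definite plane orthogonal to no $(-2)$-class of $N$. A hexagonal stability condition has systole at least $1$, so $C(X)\geq1/h(X)$.

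Let $d_1\mid d_2\mid\dots\mid d_\rho$ be the elementary divisors of the intersection matrix of $\NS(X)$, and put $d_i=1$ for $i\leq0$.

\begin{Thm}[see Theorem \ref{thm:main}]\label{thm:intro}
There is an absolute constant $C_0$ such that
\[
\frac1{h(X)}\leq C(X)\leq\frac{C_0}{h(X)}
\]
for every complex projective K3 surface $X$. Moreover, apart from finitely many lattices $\NS(X)$,
\[
C(X)=\frac1{h(X)}\qquad\text{whenever}\qquad d_\rho\geq d_{\rho-2}(\log d_\rho)^{16}.
\]
\end{Thm}

In particular, the exact formula holds for all but finitely many N\'eron--Severi lattices whose discriminant group is generated by two elements. This includes Picard ranks $1$, $2$ and $20$. It is natural to hope that the formula holds for every K3 surface, but this is false.

\begin{Prop}[see Section \ref{sec:counter}]\label{prop:counter}
Let $p\equiv1\pmod3$ be a prime, and suppose that $\NS(X)\cong(U\oplus E_8(-1))(p)$. Then $C(X)\geq\frac{3}{2h(X)}$.
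\end{Prop}

Our third goal is the sharp constant in each Picard rank. Let $\kappa_\rho$ be the least value of $|\det K|$, where $K\subset N$ is a primitive negative definite sublattice of rank $\rho$ without $(-2)$-classes, and $X$ runs over the K3 surfaces of Picard rank $\rho$.

\begin{Thm}[see Section \ref{sec:rank}]\label{thm:rank}
Fix $1\leq\rho\leq20$. Apart from finitely many lattices $\NS(X)$, we have $C(X)\leq\sqrt{\Delta/(3\kappa_\rho)}$. The ratio of the two sides tends to $1$ along a sequence with $\Delta\to\infty$. For $\rho=1,\dots,8$, the values of $\kappa_\rho$ are $4,12,32,64,128,192,256,256$.
\end{Thm}

Ouchi \cite[Theorem 1.3]{Ouchi} has recently shown that autoequivalences act transitively on the components of the space of stability conditions on $X$. Since they preserve systoles, volumes and hexagonality, his theorem extends all of our results to the whole space. We do not use it in the proofs.

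\subsection*{Related work}
To our knowledge, the bounds of \cite{Fan} were the best available for K3 surfaces. We take from that article the reduction to a lattice problem and the idea of applying the geometry of numbers to it. Haiden \cite{Hai} obtained systolic bounds for symplectic tori, and Kim \cite{Kim} for the $2$-Calabi--Yau categories of ADE quivers. Our other tools are the packing estimates of Blichfeldt \cite{Bli} and Mahler \cite{Mah}, the theorems of Siegel \cite{Sie} and Burgess \cite{Bur}, and the equidistribution of genera proved in \cite{EMMV}.

\subsection*{Organization}
Section \ref{sec:lattice} translates Question \ref{Q} into lattice theory. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorem \ref{thm:intro} in Section \ref{sec:main}. Section \ref{sec:eg} contains the proofs of Theorem \ref{thm:rank} and Proposition \ref{prop:counter}. Section \ref{sec:future} describes what remains open.

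\section{Systoles, volumes and lattices}\label{sec:lattice}

The implied constants in $\ll$, $\gg$ and $\asymp$ are absolute (recall that $\rho\leq20$), except that they may depend on an arbitrarily small $\eta>0$ when it appears.

\subsection{Lattices}

Our lattices carry $\Q$-valued symmetric bilinear forms. We write $L(m)$ for $L$ with its form multiplied by $m$, $L_p$ for $L\otimes\Z_p$, and $U$ for the hyperbolic plane. A \emph{root} is a vector of square $-2$.

The Smith normal form of a Gram matrix of a nondegenerate lattice $L$ gives its \emph{elementary divisors} $l_1,l_2,\dots\in\Q_{>0}$, with $l_{i+1}/l_i\in\Z$. Those of $L^\vee$ are their inverses. The $k\times k$ minors of the Gram matrix generate the group $l_1\cdots l_k\Z$. This group therefore contains every $k\times k$ minor of the Gram matrix of a sublattice.

With the Mukai pairing, $N\cong U\oplus\NS(X)$. It is even of signature $(2,\rho)$, with elementary divisors $1,1,d_1,\dots,d_\rho$. If $Y\subset N^\vee$ is primitive and nondegenerate, then $Y^\vee$ is the orthogonal projection of $N$ to $Y_\Q$, and hence
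\begin{equation}\label{eq:det}
|\det(N\cap Y^\perp)|=\Delta\,|\det Y|.
\end{equation}
The same holds over $\Z_p$, up to units.

We use the local--global theory of quadratic forms as in \cite{OM}, and two further facts. An even lattice of rank at least three which contains $U$ is unique in its genus \cite[Corollary 1.13.3]{Nik}. Every primitive sublattice of signature $(1,\rho-1)$ of the K3 lattice is the N\'eron--Severi lattice of a projective K3 surface, and for $\rho\leq10$ every even lattice of this signature occurs \cite[Corollaries 1.9 and 2.9]{Mor}.

\subsection{Reduction to a lattice problem}

Let $\PP_0$ be the open set of $\Omega\in N_\C$ whose real and imaginary parts span a positive definite plane orthogonal to no root of $N$. We write central charges as $\ZZ=(\Omega,\cdot)$. By \cite[Theorem 1.1]{BriK3}, the map $\sigma\mapsto\Omega$ sends $\Stab^\dagger(X)$ onto one of the two components of $\PP_0$, and these components are complex conjugate. We have
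\begin{equation}\label{eq:sysvol}
\vol(\sigma)=(\Omega,\overline\Omega),\qquad
\sys(\sigma)=\min\{|\ZZ(v)|\colon0\neq v\in N,\ v^2\geq-2\}.
\end{equation}
The first formula follows from the definition. The second is \cite[Proposition 4.4]{Fan}, which rests on the existence theorem for semistable objects in \cite{BM}. Both are invariant under conjugation, so we may let $\Omega$ range over all of $\PP_0$.

Given $\sigma$, let $P$ be the plane spanned by $\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$. We decompose vectors as $v=v_++v_-\in P\oplus P^\perp$, and put
\[
\|v\|^2\coloneqq v_+^2-v_-^2.
\]
This is a Euclidean norm on $N_\R$, for which $N$ has covolume $\sqrt\Delta$. We always rescale $\sigma$ so that $\sys(\sigma)=1$ when proving upper bounds. Its systolic ratio is then $R\coloneqq1/\vol(\sigma)$. Since $|\ZZ(v)|^2\leq\vol(\sigma)\,v_+^2$, we have
\begin{equation}\label{eq:long}
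\|v\|^2\geq R\qquad\text{for all }0\neq v\in N\text{ with }v^2\geq-2.
\end{equation}

\subsection{Hexagonal stability conditions}

A positive definite binary lattice $T$ has a reduced basis $u_1,u_2$, with Gram matrix $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$ and $0\leq2\beta\leq\alpha\leq\gamma$. Then $\min T=\alpha$, and we put
\[
h(T)\coloneqq\alpha-\beta+\gamma.
\]
We call a positive definite binary sublattice of $N^\vee$ \emph{admissible} if it is orthogonal to no root of $N$. Such sublattices exist because $\PP_0$ is open.

\begin{Lem}\label{lem:binary}
Let $T$ be a positive definite binary lattice.
\begin{enumerate}
\item We have $\sqrt{3\det T}\leq h(T)\leq\frac83\det T/\min T$. The ratio $h(T)/\sqrt{3\det T}$ tends to $1$ as the shape of $T$ tends to the hexagonal one.
\item For $\Omega\in T_\C$, we have $(\Omega,\overline\Omega)\geq h(T)\min_{0\neq t\in T^\vee}|(\Omega,t)|^2$.
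\item $h(X)$ is the minimum of $h(T)$ over admissible $T\subset N^\vee$, and this minimum is attained by a primitive $T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from $h(T)\leq2\gamma$, $\det T\geq\frac34\alpha\gamma$, and
\[
h(T)^2-3\det T=\Big(2\beta-\frac{\alpha+\gamma}2\Big)^2+\frac34(\alpha-\gamma)^2.
\]
For (b), write $\Omega=z_1u_1+z_2u_2$ and use Selling's classical decomposition
\[
(\Omega,\overline\Omega)=(\alpha-\beta)|z_1|^2+(\gamma-\beta)|z_2|^2+\beta|z_1+z_2|^2.
\]
The numbers $z_1,z_2,z_1+z_2$ are values of $(\Omega,\cdot)$ on nonzero vectors of $T^\vee$.

For (c), if $T$ is admissible, then $u_1+\zeta u_2\in\PP_0$ is hexagonal of volume $h(T)$. Conversely, a hexagonal $\Omega\in\PP_0$ has the form $w_1+\zeta w_2$ with $w_i\in N^\vee$. The saturation $T$ of $\Z w_1+\Z w_2$ is admissible, and $(\Omega,\overline\Omega)\geq h(T)$ by (b). The minimum exists because $d_\rho h(T)$ is a positive integer.
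\end{proof}

\section{The sharp systolic inequality}\label{sec:sharp}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:sharp}]
Let $\Gamma$ be the image of $N$ under
\[
N_\R\longrightarrow\C\times P^\perp,\qquad v\mapsto(\ZZ(v),\tfrac12v_-).
\]
The determinant of $\ZZ|_P\colon P\to\C$ has absolute value at most $\vol(\sigma)/2$. So $\Gamma$ has covolume at most $2^{-\rho-1}\sqrt\Delta/R$.

If $0\neq v\in N$ and $\|v_-\|<2$, then $v^2>-4$. As $N$ is even, this gives $v^2\geq-2$, and so $|\ZZ(v)|\geq1$. Thus $\Gamma$ has no nonzero point in
\[
\{(z,x)\in\C\times P^\perp\colon|z|<1,\ \|x\|<1\}.
\]

For $\rho=1$ this set is a circular cylinder. Mahler \cite{Mah} proved that a lattice with no nonzero point in it has covolume at least $\sqrt3/2$. Hence $R\leq\sqrt{\Delta/12}$.

For $\rho\geq2$ we use Blichfeldt's method \cite{Bli}. Put $f(z,x)=\max(1-2\|x\|^2,0)$ if $|z|<\frac12$, and $f(z,x)=0$ otherwise. Suppose that the translates of $f$ by $k\geq1$ distinct points $(z_i,x_i)\in\Gamma$ are positive at $(z,x)$. Then $|z_i-z_j|<1$, so $\|x_i-x_j\|\geq1$ for $i\neq j$, and
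\[
\sum_i\|x-x_i\|^2\geq\frac1k\sum_{i<j}\|x_i-x_j\|^2\geq\frac{k-1}2.
\]
Therefore the sum of all $\Gamma$-translates of $f$ is at most $1$, and the covolume of $\Gamma$ is at least
\[
\int f=\frac\pi4\cdot\frac{(\pi/2)^{\rho/2}}{(\rho/2+1)!},
\]
where the factorial is defined by the gamma function. This gives
\[
R\leq b_\rho\sqrt\Delta,\qquad b_\rho=\frac{2\,(\rho/2+1)!}{\pi(2\pi)^{\rho/2}}.
\]
The function $b_\rho$ is log-convex in $\rho$, with $b_2<0.21$ and $b_{20}<0.27$. Hence $b_\rho<1/\sqrt{12}$ for $2\leq\rho\leq20$.
\end{proof}

The next example completes the proof of Theorem \ref{thm:sharp}.

\begin{eg}[Picard rank one]\label{eg:one}
Let $a\geq3$ be odd, and put $k=(a^2-1)/8$ and $n=k(6k+1)$. Consider the even form on $\Z^3$ given by
\[
2k(xy+y^2)-2axz-4z^2=\tfrac14\big(a^2x^2+8kxy+8ky^2\big)-4\big(z+\tfrac a4x\big)^2.
\]
It has signature $(2,1)$ and determinant $-2n$. The vector $(1,0,0)$ is isotropic, and its products $k$ and $-a$ with the other basis vectors are coprime. So this lattice is $U\oplus\langle2n\rangle$, the lattice $N$ of a K3 surface with $\NS(X)=\langle2n\rangle$.

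The line spanned by $(0,0,1)$ contains no root. Its orthogonal complement $T\subset N^\vee$ is dual to the binary form on the right-hand side. Thus $T$ is admissible, with reduced Gram matrix $\frac1{2n}\left(\begin{smallmatrix}8k&4k\\4k&8k+1\end{smallmatrix}\right)$ and $2n\,h(T)=12k+1=\sqrt{24n+1}$. We obtain
\[
\frac{2n}{\sqrt{24n+1}}\leq\frac1{h(X)}\leq C(X)\leq\frac{2n}{\sqrt{24n}}=\sqrt{\Delta/12}.
\]
As $2n\,h(X)$ is an integer, the first inequality is an equality. Theorem \ref{thm:intro} will therefore give $C(X)=2n/\sqrt{24n+1}$ for all large $a$.
\end{eg}

\section{The optimal systolic constant}\label{sec:main}

In this section we prove the following more precise form of Theorem \ref{thm:intro}. Note that only finitely many lattices $\NS(X)$ have $d_\rho$ below a given bound.

\begin{Thm}\label{thm:main}
There is an absolute constant $C_0$ with the following properties.
\begin{enumerate}
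\item Either $C(X)=1/h(X)$, or $C(X)\leq C_0(d_{\rho-2}d_{\rho-1}^2d_\rho^2)^{1/5}$.
\item If $d_\rho\geq C_0$ and $d_\rho\geq d_{\rho-2}(\log d_\rho)^{16}$, then $C(X)=1/h(X)$. In this case $\ZZ(N)$ is a lattice in $\C$ for every stability condition attaining $C(X)$.
\item For every $X$, we have $C(X)\leq C_0/h(X)$.
\end{enumerate}
\end{Thm}

We first construct hexagonal stability conditions of small volume. We then study a stability condition whose systolic ratio is at least as large as theirs. Under the hypothesis of (b), the short vectors of $N$ turn out to span a negative definite sublattice of rank $\rho$. We show that the ratio does not decrease when the central charge is made to vanish on this sublattice, and this reduces the problem to Lemma \ref{lem:binary}.

\subsection{Hexagonal stability conditions of small volume}

\begin{Lem}\label{lem:genus}
\begin{enumerate}
\item Every genus of integral positive definite binary lattices of determinant $D$ contains a lattice of minimum $\gg D^{1/2-\eta}$.
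\item There is a constant $\kappa$ such that every genus of even negative definite lattices of rank at most $20$ with $|\det|>\kappa$ contains a lattice without roots.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) After rescaling, it suffices to treat primitive binary quadratic forms of discriminant $-D$. Siegel's theorem \cite{Sie} and the class number formula for orders give $\gg D^{1/2-\eta}$ classes. They are divided equally among $\ll D^\eta$ genera.

A class of minimum $m\leq\sqrt D$ is determined by a residue $r$ modulo $2m$ with $r^2\equiv-D\pmod{4m}$. There are $\ll D^\eta\gcd(m,D)^{1/2}$ such residues. Since $\sum_{m\leq x}\gcd(m,D)^{1/2}\leq x\sum_{d\mid D}1$, only $\ll xD^{2\eta}$ classes have minimum at most $x$. So each genus contains a class of minimum $\gg D^{1/2-4\eta}$.

(b) Rank one is clear, and rank two follows from (a). For rank $r\geq3$, \cite[Theorem 3.1]{EMMV} states that the genera of a sequence of pairwise non-similar positive definite integral forms equidistribute in $\mathrm{PGL}_r(\Z)\backslash\mathrm{PGL}_r(\R)/\mathrm{PO}_r(\R)$. Suppose that infinitely many genera of rank $r$ consist entirely of lattices with roots. After a change of sign all these lattices have minimum $2$, so lattices in different genera are not similar. Their determinants tend to infinity. Hence the genera leave every compact subset of this space, a contradiction.
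\end{proof}

\begin{Lem}\label{lem:glue}
Let $T$ be a positive definite binary lattice with isometric embeddings $\iota_p\colon T_p\to N_p^\vee$ for all primes $p$. There is an even negative definite lattice $K$ with $K_p\cong N_p\cap\iota_p(T_p)^\perp$ for all $p$. For any $T'$ in the genus of $T$ and $K'$ in the genus of $K$, there is an embedding $T'\subset N^\vee$ with $N\cap T'^\perp\cong K'$.
\end{Lem}

\begin{proof}
By Hasse--Minkowski, we can write $N_\Q=T_\Q\oplus W$ orthogonally. By Witt's theorem, there are isometries $f_p$ of $N\otimes\Q_p$ such that $f_p\iota_p$ is the inclusion of $T_p$. For almost all $p$, the lattice $T_p$ is a unimodular sublattice of the unimodular lattice $N_p$, and we can choose $f_p$ to preserve $N_p$. The lattices $f_pN_p$ are then the localizations of a lattice $N'$ with $T\subset N'^\vee$. Put $K=N'\cap W$.

Realize $T'$ in $T_\Q$ and $K'$ in $W$. Choose isometries $g_p$ of $N\otimes\Q_p$, trivial for almost all $p$, which carry $T_p$ to $T'_p$ and $K_p$ to $K'_p$. The lattice $N''$ with localizations $g_pN'_p$ satisfies $T'\subset N''^\vee$ and $N''\cap W=K'$. It lies in the genus of $N$, so it is isometric to $N$.
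\end{proof}

\begin{Prop}\label{prop:small}
Let $Y\subset N^\vee$ be a primitive sublattice of signature $(2,k)$, where $k\geq1$, with elementary divisors $y_1,y_2,\dots$. If $k=1$, put $y_4=y_3$. Then
\begin{equation}\label{eq:small}
h(X)\ll(y_1y_2)^{1/2}\Big(\frac{y_3}{y_2}\Big)^{1/6}\Big(\frac{y_3}{y_1}\Big)^\eta\Big(\log\frac{2y_4}{y_1}\Big)^{1/2+\eta}.
\end{equation}
In particular, with $G(Y)\coloneqq(y_1^2y_2^2y_3)^{-1/5}$,
\begin{equation}\label{eq:G}
\frac1{h(X)}\gg G(Y)\Big(\frac{y_3}{y_1}\Big)^{1/30-\eta}\Big(\log\frac{2y_4}{y_1}\Big)^{-1/2-\eta},
\end{equation}
and $1/h(X)\gg G(Y)$ if $k=1$.
\end{Prop}

\begin{proof}
Put $M=Y(1/y_1)$, $g=y_2/y_1$ and $q=y_3/y_2$. For odd $p$ there is a diagonalization
\[
M_p\cong\langle u_1,u_2g,u_3gq,\dots\rangle
\]
with units $u_i$ depending on $p$. The lattice $M_2$ is an orthogonal sum of lines and rescaled even unimodular planes. Using the summands of smallest scale, we find a binary sublattice $B_2\subset M_2$ whose determinant is $2^jg$ times a unit, with $j\in\{0,1\}$. Let $\ell$ be the least prime greater than $\kappa$ which does not divide $2y_4/y_1$. Chebyshev's estimate gives $\ell\ll\log(2y_4/y_1)$.

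\emph{Step 1: the determinant.} We seek a positive integer $t$, prime to $2gq\ell$, such that $D=2^jg\ell t$ satisfies
\[
D/\det B_2\in(\Z_2^\times)^2,\qquad D/(u_1u_2g)\in(\Z_p^\times)^2\quad\text{for all odd }p\mid q.
\]
This prescribes the class of $t$ in $(\Z/m)^\times$ modulo squares, where $m$ is $8$ times the product of the odd primes dividing $q$. We detect that class by averaging over the $\ll q^\eta$ real characters modulo $m$, and we detect coprimality by M\"obius inversion.

In the sum over $t\leq H$, the principal character contributes a main term $\gg H(gq)^{-\eta}$ and an error $\ll(gq)^\eta$. For every other character, Burgess \cite{Bur} gives
\[
\sum_{t\leq H}\chi(t)\ll H^{2/3}m^{1/9+\eta}.
\]
These characters thus contribute $\ll H^{2/3}q^{1/9}(gq)^{3\eta}$ in total. After renaming $\eta$, we find a solution with $t\ll q^{1/3}(gq)^\eta$.

\emph{Step 2: local binary lattices.} For odd $p$ we choose $B_p\subset M_p$ of determinant $D$, up to squares of units, as follows.
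\begin{itemize}
\item If $p\mid q$, take $B_p=\langle u_1,u_2g\rangle$.
\item If $p\mid g$ and $p\nmid q$, then $\langle u_2,u_3q\rangle$ represents every unit. Take $B_p=\langle u_1,D/u_1\rangle$.
\item If $p\nmid gq$, then $M_p$ has a summand $\langle x\rangle\oplus U$ with $x$ a unit. Take $B_p=\langle x,D/x\rangle$, embedded primitively.
\end{itemize}
The prime $\ell$ is of the third kind.

\emph{Step 3: a global binary lattice.} Suppose that $k\geq2$. Then $M_\ell$ has a unimodular summand of rank four, so at $\ell$ we may take $x$ to be any unit. As $\ell$ divides $D$ exactly once, the Hasse invariant $(x,D/x)_\ell=\left(\frac x\ell\right)$ takes both signs. We choose it so that the product formula holds. Then there is a positive definite rational plane with localizations $B_p\otimes\Q_p$.

Suppose that $k=1$. Then $M\otimes\Q_p\cong(B_p\otimes\Q_p)\oplus\langle D\det M\rangle$ for all $p$, and $D\det M<0$. By Hasse--Minkowski, $M_\Q$ contains a vector of square $D\det M$. Its orthogonal complement is again a positive definite plane with localizations $B_p\otimes\Q_p$.

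In both cases this plane contains an integral lattice $B$ of determinant $D$ whose localizations are isometric to the $B_p$.

\emph{Step 4: avoiding the roots.} Apply Lemma \ref{lem:glue} to $T=B(y_1)$. The embedding at $\ell$ is primitive. By \eqref{eq:det}, $\det K$ therefore has the same $\ell$-adic valuation as $\Delta\det T=\Delta y_1y_2\cdot2^j\ell t$. Now $y_1y_2\in(d_{\rho-1}d_\rho)^{-1}\Z$, so $\Delta y_1y_2$ is an integer. Hence $|\det K|\geq\ell>\kappa$.

By Lemma \ref{lem:genus}, we can choose $K'$ without roots and $T'$ with $\min T'\gg y_1D^{1/2-\eta}$. Then $T'$ is admissible, and Lemma \ref{lem:binary} gives $h(X)\ll y_1D^{1/2+\eta}$. This proves \eqref{eq:small}. Finally, \eqref{eq:G} follows from
\[
G(Y)(y_1y_2)^{1/2}q^{1/6}=g^{-1/10}q^{-1/30}\leq(gq)^{-1/30}.\qedhere
\]
\end{proof}

\subsection{Short vectors and deformation of the central charge}

Fix $\sigma$ with $\sys(\sigma)=1$ and systolic ratio $R$. Choose $v_1,\dots,v_{\rho+2}\in N$ successively, each with the least possible norm $\|v_i\|$ outside the real span of its predecessors. From now on $K_i$ denotes the lattice $N\cap(\R v_1+\dots+\R v_i)$. Put
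\[
L_i=\|v_i\|^2,\qquad x_i=\frac{L_1\cdots L_i}{R^i},\qquad
\epsilon_i=\max_{0\neq v\in K_i\otimes\R}\frac{v^2}{\|v\|^2}\in[-1,1],
\]
with $K_0=0$ and $x_0=1$. By Minkowski's second theorem, the Euclidean Gram determinant of $K_i$ is $\asymp R^ix_i$.

Given $x=\sum_{j\leq i}t_jv_j$, round each $t_j$ at random to an adjacent integer, in such a way that the mean is $t_j$. This produces a random vector $w\in K_i$ with
\begin{equation}\label{eq:round}
\E\,w=x,\qquad\|w-x\|\leq\mu_i\coloneqq22\sqrt{L_i}.
\end{equation}

\begin{Lem}\label{lem:eps}
We have $\epsilon_i\leq4356\,L_i/R$. In particular, $L_{\rho+1}\geq R/4356$ and $x_\rho\ll\Delta/R^{\rho+2}$.
\end{Lem}

\begin{proof}
We may assume that $\epsilon_i>0$. Let $u\in K_i\otimes\R$ be a unit vector with $u^2=\epsilon_i$. Choose $w\in K_i$ within distance $\mu_i$ of $2\mu_i\epsilon_i^{-1/2}u$. As $u$ is an eigenvector of the Mukai form on $K_i\otimes\R$, we can write $w=tu+\xi$ with $\xi$ orthogonal to $u$ for both forms. Here $t\geq\mu_i\epsilon_i^{-1/2}$ and $\|\xi\|\leq\mu_i$. So $w\neq0$ and $w^2\geq\epsilon_it^2-\mu_i^2\geq0$. By \eqref{eq:long},
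\[
R\leq\|w\|^2\leq9\mu_i^2/\epsilon_i=4356\,L_i/\epsilon_i.
\]
The hyperplane $K_{\rho+1}\otimes\R$ meets $P$ nontrivially, so $\epsilon_{\rho+1}=1$. This gives the bound on $L_{\rho+1}$, and then $x_\rho\ll x_{\rho+2}\asymp\Delta/R^{\rho+2}$.
\end{proof}

We call $K_i$ \emph{good} if $i=0$ or $\epsilon_i\leq-10^7L_i/R$, and \emph{bad} otherwise. A good $K_i$ is negative definite. A bad $K_i$ has $|\epsilon_i|\ll L_i/R$ by Lemma \ref{lem:eps}.

\begin{Prop}\label{prop:good}
If $K_\rho$ is good, then $R\leq1/h(X)$. If equality holds, then $\ZZ(N)$ is a lattice in $\C$.
\end{Prop}

\begin{proof}
Write $K=K_\rho$ and $\mu=\mu_\rho$. Since $|\epsilon_\rho|\leq1$, we have $L_\rho\leq10^{-7}R$, and therefore
\[
2\mu^2<R/4356\leq L_{\rho+1}.
\]
Also $L_\rho\geq|v_\rho^2|\geq2$. A root $\delta\in K$ would satisfy $\|\delta\|^2\leq2/|\epsilon_\rho|<R$, contradicting \eqref{eq:long}. So $T=N^\vee\cap K^\perp$ is admissible.

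The negative definite space $K_\R$ is the graph of a linear map $F\colon P^\perp\to P$ of Euclidean operator norm less than $1$. The projection onto $P$ along $K_\R$ is $\pi(v)=v_+-Fv_-$. Let $F^*$ be the Euclidean adjoint of $F$, and put
\[
\Omega'=\Omega+F^*\Omega,\qquad\tau=\|F^*\Omega\|^2\leq1/R.
\]
Then $(\Omega',v)=\ZZ(\pi(v))$ for all $v$, so $\Omega'\in T_\C$. Moreover,
\[
(\Omega',\overline{\Omega'})=\frac1R-\tau,\qquad|\ZZ(\xi)|^2\leq\tau\|\xi\|^2\quad\text{for }\xi\in K_\R,
\]
the latter because $\ZZ(\xi)=(\Omega,F\xi_-)$.

Let $v\in N\setminus K$. Applying \eqref{eq:round} to $x=\pi(v)-v$, we get a random $w\in K$ with
\[
v+w=\pi(v)+\xi,\qquad\xi\in K_\R,\quad\E\,\xi=0,\quad\|\xi\|\leq\mu.
\]
Since $v+w\in N\setminus K$, we have
\[
(v+w)^2=\|v+w\|^2-2\|\xi_-\|^2\geq L_{\rho+1}-2\mu^2>0.
\]
So $|\ZZ(v+w)|\geq1$ for every value of $w$. When we take the mean, the cross term vanishes:
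\[
1\leq\E\,|\ZZ(v+w)|^2=|(\Omega',v)|^2+\E\,|\ZZ(\xi)|^2\leq|(\Omega',v)|^2+\mu^2\tau.
\]
As $T^\vee\cong N/K$, Lemma \ref{lem:binary}(b) gives $1/R-\tau\geq h(T)(1-\mu^2\tau)$. Since $\mu^2<R$, we conclude that
\[
h(X)\leq h(T)\leq\frac1R\cdot\frac{1-R\tau}{1-\mu^2\tau}\leq\frac1R.
\]
Equality forces $\tau=0$. Then $\ZZ$ factors through $N/K\cong\Z^2$, and its image is a lattice.
\end{proof}

To treat the bad case, we compare the two Gram determinants of $K_i$. For a nondegenerate sublattice $J\subset N$, put $\theta(J)=|\det J|/R^{\rk J}$, with $\theta(0)=1$. Let $J_i\subset K_i$ be a complement to the radical of the Mukai form on $K_i$.

\begin{Lem}\label{lem:bad}
We have $\theta(J_i)\ll x_i$. If $K_i$ is bad and $\epsilon_i\neq0$, then $\theta(J_i)x_{i-1}\ll x_i^2$.
\end{Lem}

\begin{proof}
Let the radical have rank $r$. Its vectors are isotropic, so its Euclidean Gram determinant is $\gg R^r$ by \eqref{eq:long} and Minkowski's theorem. Project $J_i$ to the Euclidean orthogonal complement of the radical. This preserves the Mukai form, and the image has Euclidean Gram determinant $\ll R^{i-r}x_i$.

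Thus $\theta(J_i)\ll\Pi\,x_i$, where $\Pi$ is the product of the absolute values of the nonzero eigenvalues of the Mukai form on $K_i\otimes\R$. All eigenvalues lie in $[-1,1]$, so $\Pi\leq1$. If $K_i$ is bad and $\epsilon_i\neq0$, then $\Pi\leq|\epsilon_i|\ll L_i/R=x_i/x_{i-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to consider stability conditions with $R\geq1/h(X)$. Put
\[
G=G(N^\vee)=(d_{\rho-2}d_{\rho-1}^2d_\rho^2)^{1/5},\qquad\lambda=d_\rho/d_{\rho-3}.
\]
By \eqref{eq:G} for $Y=N^\vee$, and because $G\geq d_{\rho-3}\lambda^{2/5}$, we have
\begin{equation}\label{eq:lower}
R\geq\frac1{h(X)}\gg\frac G{\log2\lambda}\gg d_{\rho-3}\,\lambda^{1/3}.
\end{equation}
Put $\theta_i=R^{-i}\prod_{j=1}^id_{j-2}$. Then $\theta(J)\geq\theta_{\rk J}$ for every nondegenerate $J\subset N$. By \eqref{eq:lower} and Lemma \ref{lem:bad},
\begin{equation}\label{eq:mono}
\theta_j\gg\theta_i\quad\text{and}\quad x_i\gg\theta(J_i)\gg\theta_i\qquad\text{for }0\leq j\leq i\leq\rho-1.
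\end{equation}

If $K_\rho$ is good, Proposition \ref{prop:good} applies. Assume from now on that it is bad. We must show that $R\ll G$, that this is impossible under the hypothesis of (b), and that $R\ll1/h(X)$.

Put $\Theta=x_{\rho-1}$ if $\epsilon_\rho\neq0$, and $\Theta=\theta(J_\rho)$ if $\epsilon_\rho=0$. In the second case $J_\rho$ is negative definite of rank at most $\rho-1$. In both cases, Lemmas \ref{lem:eps} and \ref{lem:bad} together with \eqref{eq:mono} give
\begin{equation}\label{eq:key}
\theta(J_\rho)\,\Theta\ll x_\rho^2\ll\theta_{\rho+2}^2,\qquad\Theta\gg\theta_{\rho-1}.
\end{equation}

\begin{proof}[Proof of (a)]
We have $\theta(J_\rho)\gg\min(\theta_\rho,\theta_{\rho-1})$, and
\[
\frac{\theta_{\rho+2}^2}{\theta_\rho\theta_{\rho-1}}=\Big(\frac GR\Big)^5,\qquad
\frac{\theta_{\rho+2}^2}{\theta_{\rho-1}^2}=\frac{(d_{\rho-2}d_{\rho-1}d_\rho)^2}{R^6}\leq\Big(\frac GR\Big)^6.
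\]
So \eqref{eq:key} gives
\begin{equation}\label{eq:Theta}
1\ll\Theta/\theta_{\rho-1}\ll\max\{(G/R)^5,(G/R)^6\},
\end{equation}
and therefore $R\ll G$.
\end{proof}

\begin{proof}[Proof of (b)]
Under the hypothesis, \eqref{eq:G} with $Y=N^\vee$ and $\eta=10^{-3}$ gives
\[
R\geq1/h(X)\gg G\,(\log d_\rho)^{1/30-17\eta}.
\]
The exponent is positive, so this contradicts $R\ll G$ once $d_\rho$ is large. Hence $K_\rho$ is good for every $\sigma$ with $R\geq1/h(X)$, and both assertions follow from Proposition \ref{prop:good}.
\end{proof}

\begin{proof}[Proof of (c)]
We distinguish two cases.

\emph{Case 1: either $\epsilon_\rho=0$ and $\rk J_\rho=\rho-1$, or $\epsilon_\rho\neq0$ and $K_{\rho-1}$ is good.} Let $J$ be $J_\rho$ or $K_{\rho-1}$, respectively. It is primitive and negative definite of rank $\rho-1$, and $\Theta\gg\theta(J)$. The lattice $Y=N^\vee\cap J^\perp$ has signature $(2,1)$. Let $y_1,y_2,y_3$ be its elementary divisors. By \eqref{eq:det},
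\[
\theta(J)=y_1y_2y_3R^3\,\theta_{\rho+2}.
\]

If $\epsilon_\rho=0$, then \eqref{eq:key} gives $R^3\ll(y_1y_2y_3)^{-1}\leq G(Y)^3$.

If $\epsilon_\rho\neq0$, then $K_\rho$ is nondegenerate, since it contains a negative definite hyperplane and its largest eigenvalue is nonzero. So $J_\rho=K_\rho$. We have $\det K_\rho=u^2\det J$, where $u\in Y^\vee$ is the projection of a generator of $K_\rho/J$. As $u^2$ is a nonzero element of $y_3^{-1}\Z$, we get $\theta(J_\rho)\geq y_1y_2R^2\,\theta_{\rho+2}$. Now \eqref{eq:key} gives $R^5\ll G(Y)^5$.

In both situations $R\ll G(Y)\ll1/h(X)$, by the last assertion of Proposition \ref{prop:small}.

\emph{Case 2: either $\epsilon_\rho=0$ and $\rk J_\rho\leq\rho-2$, or $\epsilon_\rho\neq0$ and $K_{\rho-1}$ is bad.} Here $\rho\geq2$. We claim that $\Theta^2\gg\theta_{\rho-1}\theta_{\rho-2}$. This follows from \eqref{eq:mono} and Lemma \ref{lem:bad}:
\begin{itemize}
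\item if $\epsilon_\rho=0$, then $\Theta=\theta(J_\rho)\gg\theta_{\rho-2}$;
\item if $\epsilon_\rho\neq0$ and $\epsilon_{\rho-1}=0$, then $\rk J_{\rho-1}\leq\rho-2$, so $\Theta\gg\theta(J_{\rho-1})\gg\theta_{\rho-2}$;
\item otherwise, $\Theta^2=x_{\rho-1}^2\gg\theta(J_{\rho-1})x_{\rho-2}\gg\theta_{\rho-1}\theta_{\rho-2}$.
\end{itemize}
Since $\theta_{\rho-2}/\theta_{\rho-1}=R/d_{\rho-3}$, the claim combined with \eqref{eq:lower} and \eqref{eq:Theta} gives
\[
\lambda^{1/6}\ll\Theta/\theta_{\rho-1}\ll(\log2\lambda)^6.
\]
Hence $\lambda\ll1$, and $R\ll G\ll1/h(X)$ by \eqref{eq:lower}.
\end{proof}

\section{Consequences and examples}\label{sec:eg}

\subsection{K3 surfaces of fixed Picard rank}\label{sec:rank}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Lemma \ref{lem:binary} and \eqref{eq:det} give $h(X)\geq\sqrt{3\kappa_\rho/\Delta}$. By Theorem \ref{thm:main}(a),
\[
C(X)\leq\max\big\{\sqrt{\Delta/(3\kappa_\rho)},\ C_0\Delta^{2/5}\big\}.
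\]
This proves the upper bound for large $\Delta$.

Sharpness for $\rho=1$ is Example \ref{eg:one}. For $\rho\geq2$, we fix a negative definite lattice $K$ of rank $\rho$ without roots. We embed it primitively in lattices $N'=U\oplus\NS(X')$ of rank $\rho+2$ such that the projection of $N'$ to $K^\perp$ is arbitrarily large and arbitrarily close to hexagonal in shape. Lemma \ref{lem:binary} and \eqref{eq:det} then give
\[
C(X')\geq(1-o(1))\sqrt{\frac{|\det N'|}{3|\det K|}}.
\]

For $2\leq\rho\leq10$, we can use any even such $K$. Choose long vectors $f_1,f_2\in K^\vee$ whose Gram matrix is nearly proportional to that of $A_2(-1)$. Extend the form of $K$ to the group $N'=K\oplus\Z e_1\oplus\Z e_2$ by
\[
e_1^2=e_2^2=0,\qquad(e_1,e_2)=1,\qquad(e_i,k)=(f_i,k)\quad\text{for }k\in K.
\]
The projections $e_i-f_i$ have Gram matrix $\big((e_i,e_j)-(f_i,f_j)\big)$, which is positive definite and nearly hexagonal. So $N'=U\oplus S$ with $S$ even of signature $(1,\rho-1)$, and $S$ is a N\'eron--Severi lattice.

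This also shows that, for $\rho\leq10$, $\kappa_\rho$ is the least determinant of an even positive definite lattice of rank $\rho$ and minimum at least $4$. The Hermite constants in dimensions at most eight are attained by $A_1,A_2,A_3,D_4,D_5,E_6,E_7,E_8$ (see \cite[Chapter 1]{CS}). Doubling their forms gives the stated values.

For $\rho\geq11$, choose $X$ and $K\subset N$ with $|\det K|=\kappa_\rho$. As groups, write $N=K\oplus\Z e_1\oplus\Z e_2$ and $H^*(X,\Z)=N\oplus W$. The space $K^\perp\subset H^*(X,\R)$ has positive index four, and the projection of $W_\R$ has codimension two in it. So we can choose $f_1,f_2\in W$ whose projections span a positive definite, nearly hexagonal lattice. For a large multiple $m$ of $8\kappa_\rho$, put
\[
N'=K+\Z(e_1+mf_1)+\Z(e_2+mf_2).
\]
This is a primitive sublattice of $H^*(X,\Z)$ of signature $(2,\rho)$, and its projection to $K^\perp$ is as required.

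It remains to see that $N'$ contains $U$. Its Gram matrix is congruent to that of $N$ modulo $m$. So it contains an even plane of determinant $\equiv-1\pmod m$, which is isometric to $U$ over $\Z_p$ for $p\mid2\kappa_\rho$. For all other $p$, the unimodular lattice $K\otimes\Z_p$ contains $U$. Hence some lattice in the genus of $N'$ contains $U$, and by uniqueness $N'=U\oplus S$. The lattice $S$ is primitive in $U^\perp\subset H^*(X,\Z)$, which is a copy of the K3 lattice. So $S$ is a N\'eron--Severi lattice.
\end{proof}

\subsection{The size of the systolic constant}

Every admissible $T$ has $\det T\geq(d_{\rho-1}d_\rho)^{-1}$. Combining this with Theorem \ref{thm:main}(c) and \eqref{eq:small}, we get for every $X$
\[
d_{\rho-2}^{1/6}\,d_{\rho-1}^{1/3}\,d_\rho^{1/2-\eta}\ll C(X)\ll(d_{\rho-1}d_\rho)^{1/2}.
\]
So the upper bound involves only the two largest elementary divisors, and $C(X)=\Delta^{1/2+o(1)}$ when the discriminant group is cyclic. The next example shows that, in general, the size of $C(X)$ depends on finer arithmetic.

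\begin{eg}[Least quadratic non-residues]
Let $\NS(X)=U(p)$ with $p\equiv3\pmod4$ prime, and let $n_p$ be the least positive quadratic non-residue modulo $p$. Then
\[
p\,n_p^{-1/2-\eta}\ll C(X)\ll p\,n_p^{-1/2}.
\]
Indeed, $N^\vee(p)=U(p)\oplus U$. For a positive definite binary sublattice $B$ of this lattice, $-\det B$ is a square or zero modulo $p$, so $\det B\geq n_p$. Thus $h(X)\geq\sqrt{3n_p}/p$, and Theorem \ref{thm:main}(c) gives the upper bound.

For the lower bound, fix a power of two $m>\kappa$ and take $B=\langle2,2m^2n_p\rangle$. It is isometric to $U$ at $p$, and it embeds primitively in $U\oplus U$ at every other prime. Lemma \ref{lem:glue} applies to $T=B(1/p)$, with $|\det K|=\det B>\kappa$. Lemmas \ref{lem:genus} and \ref{lem:binary} then give $h(X)\ll n_p^{1/2+\eta}/p$.

Consequently, the estimate $C(X)=p^{1-o(1)}$ for this family is equivalent to Vinogradov's conjecture $n_p=p^{o(1)}$ for these primes.
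\end{eg}

\subsection{Hexagonal stability conditions are not always optimal}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Such surfaces exist because $\rho=10$. The lattice $N^\vee(p)=U(p)\oplus U\oplus E_8(-1)$ is even. So every admissible $T$ has $\det T\geq3/p^2$, and $h(X)\geq3/p$. It suffices to show that $C(X)\geq p/2$.

Put $A=A_2(2)$ and $F=D_4(-1)$. Their discriminant groups are $(\Z/2)^2\times\Z/3$ and $(\Z/2)^2$. In both groups every element of order two has square $1$ modulo $2$. In the lattice
\[
A\oplus F\oplus F\oplus A(-1),
\]
glue the $2$-part of the discriminant group of $A$ to that of the first $F$, and the $2$-part for $A(-1)$ to that of the second $F$. Glue the $3$-parts for $A$ and $A(-1)$ to each other. The resulting even overlattice $I$ has index $48$, so it is unimodular. Write its elements as $v=(t,f,k)$, with $t\in A^\vee$, $f\in(F\oplus F)^\vee$ and $k\in A(-1)^\vee$. Note that $t^2+f^2\in\frac13\Z$.

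Let $N'$ be the group $I$ with the new form
\[
Q(v)=p(t^2+f^2)+k^2.
\]
It is even because $6\mid p-1$. It has signature $(2,10)$ and determinant $p^{10}$, as does $N$. At primes other than $p$, both $N'$ and $N$ are even and unimodular, with equal ranks and determinants, so they are isometric. At $p$,
\[
N'_p\cong A(-1)_p\oplus(A\oplus F\oplus F)_p(p).
\]
The lattices $A(-1)$ and $A\oplus F\oplus F$ have determinants $12$ and $192$. Each is $-1$ times a square modulo $p$, because $-3$ is a square. So $N'_p\cong N_p$ as well, and hence $N'\cong N$.

Let $v\neq0$ satisfy $Q(v)\geq-2$. We claim that $t^2\geq1$. Since $t^2+f^2\geq-2/p>-\frac13$, we have $t^2+f^2\geq0$. If $f\neq0$, then $t^2\geq-f^2\geq1$, because $D_4^\vee$ has minimum $1$. If $f=0$, the gluing shows that $t$ lies in the index three overlattice $A_2^\vee(2)$ of $A$, which has minimum $4/3$. Here $t\neq0$, since otherwise $k\in A(-1)$ and $Q(v)\leq-4$. This proves the claim.

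Let $\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega$ be a $Q$-orthonormal basis of $A_\R$. Then $|\ZZ(v)|^2=pt^2$, so $\Omega\in\PP_0$ by the claim. By \eqref{eq:sysvol}, the corresponding stability condition has $\vol(\sigma)=2$ and $\sys(\sigma)^2\geq p$.
\end{proof}

\section{Future studies}\label{sec:future}

\subsection*{The finitely many exceptions}
Theorem \ref{thm:sharp} is explicit and has no exceptions. In contrast, our proof of Theorem \ref{thm:main} uses Siegel's theorem and gives no numerical value for $C_0$. We do not know whether $C(X)=1/h(X)$ for every K3 surface of Picard rank one, or whether the bound in Theorem \ref{thm:rank} has any exceptions at all.

\subsection*{The remaining range}
When $d_\rho<d_{\rho-2}(\log d_\rho)^{16}$, we determine $C(X)$ only up to an absolute factor. By Theorem \ref{thm:intro} and Proposition \ref{prop:counter}, the supremum of $C(X)h(X)$ over all K3 surfaces is finite and at least $3/2$. Its value, and the extremal stability conditions in this range, remain to be found.

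\begin{thebibliography}{EMMV20}

\bibitem[BM14]{BM}
A.~Bayer and E.~Macr\`i.
Projectivity and birational geometry of Bridgeland moduli spaces.
\emph{J. Amer. Math. Soc.}, 27(3):707--752, 2014.

\bibitem[Bli29]{Bli}
H.~F.~Blichfeldt.
The minimum value of quadratic forms, and the closest packing of spheres.
\emph{Math. Ann.}, 101:605--608, 1929.

\bibitem[Bri08]{BriK3}
T.~Bridgeland.
Stability conditions on $K3$ surfaces.
\emph{Duke Math. J.}, 141(2):241--291, 2008.

\bibitem[Bur86]{Bur}
D.~A.~Burgess.
The character sum estimate with $r=3$.
\emph{J. London Math. Soc. (2)}, 33(2):219--226, 1986.

\bibitem[CS99]{CS}
J.~H.~Conway and N.~J.~A.~Sloane.
\emph{Sphere packings, lattices and groups}.
Third edition, Springer, New York, 1999.

\bibitem[EMMV20]{EMMV}
M.~Einsiedler, G.~Margulis, A.~Mohammadi, and A.~Venkatesh.
Effective equidistribution and property $(\tau)$.
\emph{J. Amer. Math. Soc.}, 33(1):223--289, 2020.

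\bibitem[Fan18]{Fan}
Y.-W.~Fan.
Systolic inequalities for K3 surfaces via stability conditions, 2018.
arXiv:1803.09684.

\bibitem[FKY17]{FKY}
Y.-W.~Fan, A.~Kanazawa, and S.-T.~Yau.
Weil--Petersson geometry on the space of Bridgeland stability conditions, 2017.
arXiv:1708.02161.

\bibitem[Hai18]{Hai}
F.~Haiden.
An extension of the Siegel space of complex abelian varieties and conjectures on stability structures, 2018.
arXiv:1808.06364.

\bibitem[Kim20]{Kim}
J.~Kim.
Systolic inequalities, Ginzburg dg algebras and Milnor fibers, 2020.
arXiv:2010.01811.

\bibitem[Mah46]{Mah}
K.~Mahler.
On lattice points in a cylinder.
\emph{Quart. J. Math., Oxford Ser.}, 17:16--18, 1946.

\bibitem[Mor84]{Mor}
D.~R.~Morrison.
On K3 surfaces with large Picard number.
\emph{Invent. Math.}, 75(1):105--121, 1984.

\bibitem[Nik80]{Nik}
V.~V.~Nikulin.
Integral symmetric bilinear forms and some of their applications.
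\emph{Math. USSR Izv.}, 14(1):103--167, 1980.

\bibitem[OMe63]{OM}
O.~T.~O'Meara.
\emph{Introduction to quadratic forms}.
Springer, Berlin, 1963.

\bibitem[Ouc26]{Ouchi}
G.~Ouchi.
Connected components of spaces of stability conditions on twisted K3 surfaces, 2026.
arXiv:2612.44494.

\bibitem[Sie35]{Sie}
C.~L.~Siegel.
\"Uber die Classenzahl quadratischer Zahlk\"orper.
\emph{Acta Arith.}, 1:83--86, 1935.

\end{thebibliography}

\end{document}
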